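\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title[Conjugacy of Levi and pseudo-Levi subgroups]{Conjugacy of Levi and pseudo-Levi
subgroups:\\ a short proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld proved that geometrically conjugate pseudo-Levi $K$-subgroups of a connected linear
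algebraic $K$-group are rationally conjugate, and he described the conjugacy classes by sets of
simple roots. We give a short, uniform proof of this theorem, over any field $K$. It uses
$\mf{sl}_2$-triples in an auxiliary complex Lie algebra, and it needs neither the classification
of root systems nor that of pseudo-reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc G$ be a connected linear algebraic group over a field $K$, that is, a smooth connected
affine $K$-group. Write $\mc R$ for its unipotent $K$-radical. The \emph{pseudo-Levi
$K$-subgroups} of $\mc G$ are the groups
\[
\mc L_\lambda = Z_{\mc G}(\lambda) \, \mc R ,
\]
where $\lambda : GL_1 \to \mc G$ runs through the $K$-rational cocharacters. These are the
intersections of two opposite pseudo-parabolic $K$-subgroups. If $\mc G$ is reductive, they are
the Levi $K$-subgroups in the usual sense.

Fix a maximal $K$-split torus $\mc S$ of $\mc G$ and a basis $\Delta_K$ of the root system of
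$(\mc G / \mc R, \mc S)$. The \emph{standard} pseudo-Levi $K$-subgroup attached to
$I_K \subset \Delta_K$ is $\mc L_{I_K} = \mc L_\lambda$, for any dominant cocharacter $\lambda$ of
$\mc S$ such that $I_K = \{ \alpha \in \Delta_K : \langle \alpha, \lambda \rangle = 0 \}$.
Our aim is a simple proof of the main result of \cite{Sol}:

\begin{thmintro}[Solleveld]\label{thm:A}
Each $\mc G (K)$-conjugacy class of pseudo-Levi $K$-subgroups of $\mc G$ contains a standard one.
For $I_K, J_K \subset \Delta_K$ these conditions are equivalent:
\begin{enumerate}[\textup{(}i\textup{)}]
\item $I_K$ and $J_K$ are $W(\mc G,\mc S)$-associate, that is, $u I_K = J_K$ for some $u$ in the
Weyl group $W(\mc G,\mc S)$;
\item some element of $\mc G (K)$ conjugates $\mc L_{I_K}$ to $\mc L_{J_K}$;
\item some element of $\mc G (\overline K)$ conjugates $\mc L_{I_K}$ to $\mc L_{J_K}$.
\end{enumerate}
\end{thmintro}

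The difficulty lies in (iii) $\Rightarrow$ (i). The only earlier proof that we know is the one in
\cite{Sol}. It first treats reductive groups, by passing to a quasi-split inner form (a step due
to Waldspurger), reducing to absolutely simple groups, and inspecting the types
$A_n^{(2)}, D_n^{(2)}, D_4^{(3)}$ and $E_6^{(2)}$. The general case then requires the classification
of absolutely pseudo-simple groups and the theory of their pseudo-inner forms \cite{CP}, with a
separate argument for the types $B_n, C_n$ and $BC_n$ in characteristic 2.

We deduce Theorem \ref{thm:A}, for all $\mc G$ at once, from a statement about root systems.

\begin{thmintro}\label{thm:B}
Let $\Phi$ be a root system, possibly reducible or non-reduced, with basis $\Delta$ and Weyl group
$W$. Let $\Gamma$ be a group acting on $\Phi$ by automorphisms that stabilize $\Delta$. If two
$\Gamma$-stable subsets $I,J \subset \Delta$ are $W$-associate, then $w I = J$ for some $w \in W$
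which commutes with $\Gamma$.
\end{thmintro}

This statement amounts to the quasi-split case of Theorem \ref{thm:A}, which is checked type by
type in \cite{Sol}. In Section \ref{sec:1} we prove it uniformly. We replace $I$ by the sum $e_I$
of the corresponding root vectors in a complex Lie algebra $\mf g$. Although $\Gamma$ may permute
the elements of $I$, it fixes $e_I$, so we can apply classical conjugacy arguments inside
$\mf g^\Gamma$. These are the folding of simple reflections as in Steinberg's work \cite{Ste},
the open orbit argument for Mal'cev's theorem on $\mf{sl}_2$-triples (\cite{Kos},
\cite[\S 3.4]{CoMc}), and the way in which Bala and Carter recover a Levi subalgebra from a
nilpotent element (\cite{BaCa}, \cite[\S 8.1]{CoMc}). Our contribution is their application to
the present problem, and we give the arguments in full.

Section \ref{sec:2} contains the deduction of Theorem \ref{thm:A}. Like Waldspurger's step, it
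shows that only the Galois action on the Dynkin diagram matters. By working with cocharacters
instead of subgroups we avoid inner forms altogether. From the theory of pseudo-reductive groups
we need only the basic facts about maximal split tori and their root systems, due to Borel and
Tits and proved in \cite{CGP}.

\section{Root systems}
\label{sec:1}

Let $\Phi, \Delta, W, \Gamma, I$ and $J$ be as in Theorem \ref{thm:B}. Discarding the divisible
roots changes neither $\Delta$ nor $W$, so we assume that $\Phi$ is reduced. Let $\mf g$ be the
complex semisimple Lie algebra with Cartan subalgebra $\mf t$, root system $\Phi$ and Chevalley
generators $e_\alpha, h_\alpha, f_\alpha$ $(\alpha \in \Delta)$. By Serre's presentation
\cite[\S 18.3]{Hum}, $\Gamma$ acts on $\mf g$ by permuting the indices of these generators. Put
\[
H = \{ a \in \mr{Aut}(\mf g)^\circ : a \gamma = \gamma a \text{ for all } \gamma \in \Gamma \} .
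\]
This complex algebraic group has Lie algebra $\mf g^\Gamma$ and contains $\exp (\ad y)$ for all
$y \in \mf g^\Gamma$. We will use two standard facts.
\begin{enumerate}
\item[(L1)] An element of $\mr{Aut}(\mf g)^\circ$ which stabilizes $\mf t$ acts on $\mf t$ as an
element of $W$ \cite[Ch.~VIII, \S 5]{Bou}.
\item[(L2)] Any two Cartan subalgebras (that is, nilpotent self-normalizing subalgebras) of a
finite dimensional complex Lie algebra $\mf c$ are conjugate by a product of automorphisms
$\exp (\ad y)$ with $y \in \mf c$ \cite[\S 16.4]{Hum}.
\end{enumerate}

For a $\Gamma$-stable subset $D \subset \Delta$, let $\Phi_D \subset \Phi$ be the subsystem with
basis $D$ and let $h_D = \sum_{\alpha \in D} c_\alpha h_\alpha$ be the sum of its positive coroots.
Then $\alpha (h_D) = 2$ for all $\alpha \in D$. Hence the elements
$e_D = \sum_{\alpha \in D} e_\alpha$ and $f_D = \sum_{\alpha \in D} c_\alpha f_\alpha$ satisfy
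\[
[h_D, e_D] = 2 e_D , \qquad [h_D, f_D] = -2 f_D , \qquad [e_D, f_D] = h_D .
\]
Thus $(e_D,h_D,f_D)$ is an $\mf{sl}_2$-triple (zero if $D$ is empty), and it lies in $\mf g^\Gamma$.

We shall construct an $a \in H$ which sends
\begin{itemize}
\item $h_I$ to $h_J$,
\item $e_I$ to $e_J$,
\item $\mf t$ to $\mf t$,
\end{itemize}
arranging these properties one after the other. Its restriction to $\mf t$ will be the desired $w$.

\begin{lem}\label{lem:1}
There exists $a \in H$ with $a h_I = h_J$.
\end{lem}
\begin{proof}
Let $V \subset \mf t$ be the real span of the coroots and let $N$ be the stabilizer of $V^\Gamma$
in $H$. As $V^\Gamma$ contains the regular element $h_\Delta$, its centralizer in $\mf g$ is
$\mf t$. So $N$ stabilizes $\mf t$, and by (L1) it acts on $\mf t$ through $W$.

Let $\alpha \in \Delta$ and $D = \Gamma \alpha$. The element
$n = \exp (\ad e_D) \exp (- \ad f_D) \exp (\ad e_D)$ of $H$ sends $h_D$ to $-h_D$. For
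$x \in V^\Gamma$, all roots in $D$ vanish on $x - \frac12 \alpha (x) h_D$. That vector therefore
commutes with $e_D$ and $f_D$, and is fixed by $n$. It follows that
\begin{equation}\label{eq:1}
n x = x - \alpha (x) h_D \qquad \text{for all } x \in V^\Gamma .
\end{equation}
In particular $n \in N$.

In the finite set $N h_I$, choose an $x$ whose coordinates in the basis $(h_\alpha)_{\alpha \in \Delta}$
have the largest sum. By \eqref{eq:1}, $\alpha (x) \geq 0$ for all $\alpha \in \Delta$. So $N h_I$
contains the unique dominant element of $W h_I$, and likewise for $J$. But $W h_I = W h_J$, because
$I$ and $J$ are $W$-associate. Hence $N h_I = N h_J$.
\end{proof}

\begin{lem}\label{lem:2}
There exists $a \in H$ with $a h_I = h_J$ and $a e_I = e_J$.
\end{lem}
\begin{proof}
Take $a$ as in Lemma \ref{lem:1} and put $\mf k_i = \{ y \in \mf g^\Gamma : [h_J,y] = i y \}$.
The stabilizer $H_0$ of $h_J$ in $H$ has Lie algebra $\mf k_0$ and acts on $\mf k_2$.

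Let $e$ be either $e_J$ or $a e_I$. In both cases there is an $\mf{sl}_2$-triple $(e,h_J,f)$ in
$\mf g^\Gamma$. In a finite dimensional $\mf{sl}_2$-module, $e$ maps the space of weight 0 onto the
space of weight 2. Thus $[\mf k_0, e] = \mf k_2$, and the orbit $H_0 \, e$ is Zariski-open in
$\mf k_2$. Two nonempty Zariski-open subsets of a vector space meet, so $b a e_I = e_J$ for some
$b \in H_0$. Replace $a$ by $ba$.
\end{proof}

To recover $\mf t$ from $h_I$ and $e_I$ we consider
\begin{align*}
\mf c_I & = \{ y \in \mf g^\Gamma : [y,h_I] = [y,e_I] = 0 \} , \\
\mf z_I & = \mf c_I \cap \mf t = \{ x \in \mf t^\Gamma : \alpha (x) = 0 \text{ for all } \alpha \in I \} .
\end{align*}
These definitions and the next lemma apply equally to $J$.

\begin{lem}\label{lem:3}
\enuma{
\item The centralizer of $\mf z_I + \C h_I$ in $\mf g$ is $\mf t$.
\item $\mf z_I$ is a Cartan subalgebra of $\mf c_I$.
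}
\end{lem}
\begin{proof}
(a) Define $x \in \mf t$ by $\alpha (x) = 0$ for $\alpha \in I$ and $\alpha (x) = 1$ for
$\alpha \in \Delta \setminus I$. It lies in $\mf z_I$, since $\Gamma$ stabilizes $I$ and $\Delta$.
No root outside $\Phi_I$ vanishes on $x$, and no root in $\Phi_I$ vanishes on $h_I$.\\
(b) By (a), $\mf z_I$ is its own centralizer in $\mf c_I$. It acts diagonalizably on $\mf c_I$, so
it is also its own normalizer. Finally, it is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $a$ as in Lemma \ref{lem:2}. Then $a \mf c_I = \mf c_J$, so $a \mf z_I$ and $\mf z_J$ are
Cartan subalgebras of $\mf c_J$. For $y \in \mf c_J$, the element $\exp (\ad y) \in H$ fixes $h_J$
and $e_J$. By (L2) we can therefore adjust $a$ so that
\[
a h_I = h_J , \qquad a e_I = e_J , \qquad a \mf z_I = \mf z_J .
\]
Lemma \ref{lem:3}.a gives $a \mf t = \mf t$. By (L1), $a$ acts on $\mf t$ as some $w \in W$, and $w$
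commutes with $\Gamma$ because $a$ does. Since $a$ maps the root space for $\alpha$ onto the root
space for $w \alpha$, the equality $a e_I = e_J$ forces $w I = J$.
\end{proof}

\section{Connected linear algebraic groups}
\label{sec:2}

We return to $\mc G, \mc R, \mc S$ and $\Delta_K$ from the introduction. Let
$K_s \subset \overline K$ be the separable closure of $K$ and let $\Gamma_K = \mr{Gal}(K_s / K)$.
Choose a maximal $K$-torus $\mc T \supset \mc S$ of $\mc G$. It splits over $K_s$ and remains
maximal over $\overline K$. The cocharacter lattices satisfy $X_* (\mc S) = X_* (\mc T)^{\Gamma_K}$.
We identify $\mc S$ and $\mc T$ with their images in $\mc G' = \mc G / \mc R$.

Besides the conjugacy of maximal tori over $\overline K$, we use the following structure theory.
\begin{enumerate}
\item[(G1)] The centralizer of a torus in a connected linear algebraic group is smooth and
connected, and its Lie algebra is the subspace fixed by that torus. A surjective homomorphism maps
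it onto the centralizer of the image torus \cite[9.2, 11.12, 11.14]{Bor}. In particular
$\mc L_\lambda$ is the preimage of $Z_{\mc G'}(\lambda)$ in $\mc G$.
\item[(G2)] All maximal $K$-split tori of $\mc G$ are $\mc G (K)$-conjugate
\cite[Theorem C.2.3]{CGP}.
\item[(G3)] The set $\Phi_K$ of nonzero weights of $\mc S$ on $\Lie (\mc G')$ is a root system in
its span. The group $W(\mc G,\mc S) = N_{\mc G}(\mc S) / Z_{\mc G}(\mc S)$ is finite and constant,
all its elements have representatives in $\mc G (K)$, and its action on $\Phi_K$ identifies it with
the Weyl group of $\Phi_K$ \cite[Proposition C.2.10 and Theorem C.2.15]{CGP}.
\item[(G4)] The unipotent $K_s$-radical of $\mc G_{K_s}$ is $\mc R_{K_s}$
\cite[Proposition 1.1.9]{CGP}.
\end{enumerate}
By (G4), and (G3) over $K_s$, the nonzero weights of $\mc T$ on $\Lie (\mc G') \otimes_K K_s$ form
a root system $\Phi$ with Weyl group
$W = N_{\mc G}(\mc T)(\overline K) / Z_{\mc G}(\mc T)(\overline K)$. The elements of $\Phi_K$ are
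the nonzero restrictions to $\mc S$ of the elements of $\Phi$. We write $\Phi_0$ for the set of
roots in $\Phi$ that restrict to zero.

A cocharacter of $\mc S$ orthogonal to $\Phi_K$ is central in $\mc G'$ by (G1), so it is fixed by
$W(\mc G,\mc S)$. Hence $W(\mc G,\mc S)$ acts on $X_* (\mc S) \otimes \R$ as the usual reflection
group, and so does $W$ on $X_* (\mc T) \otimes \R$. In particular every orbit contains exactly one
dominant vector, and the stabilizer of a vector is generated by the reflections in the roots
orthogonal to it \cite[Ch.~V, \S 3.3]{Bou}.

Let $\Phi_K (\lambda) \subset \Phi_K$ and $\Phi (\lambda) \subset \Phi$ be the sets of roots
orthogonal to a cocharacter $\lambda$ of $\mc S$, respectively of $\mc T$. When $\lambda$ is
dominant for some basis, the simple roots orthogonal to $\lambda$ form a basis of this subsystem.
We begin with the easy parts of Theorem \ref{thm:A}.

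\begin{lem}\label{lem:4}
\enuma{
\item For $\lambda \in X_* (\mc S)$, the group $\mc L_\lambda$ depends only on $\Phi_K (\lambda)$.
In particular $\mc L_{I_K}$ is well-defined.
\item Any pseudo-Levi $K$-subgroup is $\mc G (K)$-conjugate to some $\mc L_{I_K}$.
\item In Theorem \ref{thm:A}, \textup{(i)} implies \textup{(ii)}.
}
\end{lem}
\begin{proof}
(a) Suppose that $\Phi_K (\lambda) = \Phi_K (\mu)$, and let $\mc S'$ be the torus generated by the
images of $\lambda$ and $\mu$. By (G1), $Z_{\mc G'}(\lambda)$, $Z_{\mc G'}(\mu)$ and their common
subgroup $Z_{\mc G'}(\mc S')$ are smooth and connected with the same Lie algebra. So they are equal.\\
(b) By (G2) and (G3), any $K$-rational cocharacter of $\mc G$ is $\mc G (K)$-conjugate to a dominant
cocharacter of $\mc S$.\\
(c) Let $\lambda$ and $\mu$ be dominant cocharacters defining $\mc L_{I_K}$ and $\mc L_{J_K}$.
If $u I_K = J_K$, then $\Phi_K (u \lambda) = \Phi_K (\mu)$. A representative of $u$ in $\mc G (K)$
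conjugates $\mc L_\lambda$ to $\mc L_{u \lambda}$, which equals $\mc L_\mu$ by (a).
\end{proof}

Clearly (ii) implies (iii). For the remaining implication we recall the $*$-action of Borel and
Tits \cite[\S 6]{BoTi}. Choose $\nu \in X_* (\mc S)$ which is strictly positive on $\Delta_K$, so
that $\Phi (\nu) = \Phi_0$. Then choose a basis $\Delta$ of $\Phi$ for which $\nu$ is dominant.
The action of $\Gamma_K$ on $X_* (\mc T)$ normalizes $W$, and the dual action stabilizes $\Phi$.
For $\gamma \in \Gamma_K$, let $w_\gamma \in W$ be the element with $w_\gamma \gamma \Delta = \Delta$.
Let $\Gamma \subset \mr{Aut}(X_* (\mc T))$ be the group generated by all the $w_\gamma \gamma$.
It normalizes $W$ and stabilizes $\Phi$ and $\Delta$.

The next lemma is classical for reductive groups, see \cite[\S 6]{BoTi} and \cite[Lemma 1.1.3]{Kot}.
A version of part (c) for connected linear algebraic groups appears in \cite{Ju}.

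\begin{lem}\label{lem:5}
\enuma{
\item A $\Delta_K$-dominant cocharacter of $\mc S$ is $\Delta$-dominant.
\item $X_* (\mc S) = \{ x \in X_* (\mc T)^\Gamma : \Phi_0 \subset \Phi (x) \}$.
\item If $\lambda, \lambda' \in X_* (\mc S)$ lie in one $W$-orbit, then they lie in one
$W(\mc G,\mc S)$-orbit.
}
\end{lem}
\begin{proof}
(a) A root in $\Delta$ is nonnegative on $\nu$, so its restriction to $\mc S$ is zero or a positive
root of $\Phi_K$.\\
(b) As $\gamma \nu = \nu$ is dominant for $\gamma \Delta$, the vector $w_\gamma \nu$ is dominant for
$\Delta$, and hence equal to $\nu$. So $w_\gamma$ is a product of reflections in roots from $\Phi_0$.
Consequently any $x$ with $\Phi_0 \subset \Phi (x)$ is fixed by all the $w_\gamma$, and such an $x$
is fixed by $\Gamma$ if and only if it is fixed by $\Gamma_K$. It remains to note that
$X_* (\mc T)^{\Gamma_K} = X_* (\mc S)$ is orthogonal to $\Phi_0$.\\
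(c) For $n \in N_{\mc G}(\mc S)(K)$, both $\mc T$ and $n \mc T n^{-1}$ are maximal tori of
$Z_{\mc G}(\mc S)$. Hence $zn$ normalizes $\mc T$ for some $z \in Z_{\mc G}(\mc S)(\overline K)$.
This shows that every $W(\mc G,\mc S)$-orbit in $X_* (\mc S)$ is contained in a $W$-orbit. We may
therefore assume that $\lambda$ and $\lambda'$ are $\Delta_K$-dominant. By (a) they are then
$\Delta$-dominant elements of one $W$-orbit, so they are equal.
\end{proof}

The following result completes the proof of Theorem \ref{thm:A}.

\begin{prop}\label{prop:6}
If $\mc L_{I_K}$ and $\mc L_{J_K}$ are $\mc G (\overline K)$-conjugate, then $I_K$ and $J_K$ are
$W(\mc G,\mc S)$-associate.
\end{prop}
\begin{proof}
Let $\lambda, \mu \in X_* (\mc S)$ be dominant cocharacters defining these groups, and suppose that
$g \mc L_\lambda g^{-1} = \mc L_\mu$ with $g \in \mc G (\overline K)$. Over $\overline K$, both
$\mc T$ and $g \mc T g^{-1}$ are maximal tori of $\mc L_\mu$. After multiplying $g$ on the left by
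an element of $\mc L_\mu (\overline K)$, we may assume that $g$ normalizes $\mc T$. The subgroup
$\mc R_{\overline K}$ is normal in $\mc G_{\overline K}$, so $\mr{Ad}(g)$ maps
$\Lie (\mc L_\lambda / \mc R) \otimes_K \overline K$ onto
$\Lie (\mc L_\mu / \mc R) \otimes_K \overline K$. By (G1), the sets of nonzero $\mc T$-weights of
these two spaces are $\Phi (\lambda)$ and $\Phi (\mu)$. Thus the image of $g$ in $W$ sends
$\Phi (\lambda)$ to $\Phi (\mu)$.

By Lemma \ref{lem:5}.a these subsystems have bases
\[
I = \Delta \cap \Phi (\lambda) \quad \text{and} \quad J = \Delta \cap \Phi (\mu) ,
\]
which are $\Gamma$-stable by Lemma \ref{lem:5}.b. The Weyl group of $\Phi (\mu)$ acts transitively
on its bases, so $I$ and $J$ are $W$-associate. Theorem \ref{thm:B} provides a $w \in W$ with
$w I = J$, which commutes with $\Gamma$ on $\Phi$. It also commutes with $\Gamma$ on $X_* (\mc T)$,
because $\Gamma$ normalizes $W$ and $W$ acts faithfully on $\Phi$. Hence $w \lambda$ is fixed by
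$\Gamma$, and
\begin{equation}\label{eq:2}
\Phi (w \lambda) = w \Phi (\lambda) = \Phi (\mu) \supset \Phi_0 .
\end{equation}
Now Lemma \ref{lem:5}.b shows that $w \lambda \in X_* (\mc S)$, and Lemma \ref{lem:5}.c gives a
$u \in W(\mc G,\mc S)$ with $u \lambda = w \lambda$. Restricting the roots in \eqref{eq:2} to
$\mc S$, we find
\[
u \Phi_K (\lambda) = \Phi_K (u \lambda) = \Phi_K (\mu) .
\]
So $u I_K$ and $J_K$ are two bases of $\Phi_K (\mu)$. They are associate under the Weyl group of
that subsystem, which is contained in $W(\mc G,\mc S)$.
\end{proof}

\end{document}
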